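\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{The strong law of large numbers for the free multiplicative convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,X_2,\dots$ be free operators whose moduli have a common distribution, and put $B_n=|X_n\cdots X_1|^2$. The law of large numbers of G. Tucci, U. Haagerup and S. Möller gives the limit distribution of $B_n^{1/n}$. We prove that the operators $B_n^{1/n}$ themselves converge almost uniformly, without any moment assumption. The speed of convergence is universal: for injective $X_k$ with non-scalar modulus, the $L^2$-distance from $\ln B_n^{1/n}$ to its limit is smaller than $\pi\sqrt{2/3}/n$ and asymptotically equal to this bound. For bounded operators we determine exactly when the convergence holds in norm, and in the invertible case we find the sharp rate $(\ln n)/n$. We also show that $((T^*)^nT^n)^{1/n}$ converges in measure for every affiliated operator $T$ with $\tau(\ln^+|T|)<\infty$, and that the limit distribution is given by the Brown measure of $T$. This answers a question of Haagerup and Möller and proves a conjecture of K. Dykema, F. Sukochev and D. Zanin.
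\end{abstract}

\section{Introduction}

In classical probability the weak law of large numbers has a strong counterpart. The geometric means of independent copies of a positive random variable with integrable logarithm converge almost surely, and Oseledets' theorem extends this to products of random matrices.

In free probability the weak multiplicative law was found by G. H. Tucci \cite{Tucci} for compactly supported measures, and U. Haagerup and S. Möller \cite{HM} proved it in general. Throughout, $\mu$ is a probability measure on $[0,\infty)$ which is not a Dirac measure, $S_\mu$ is its $S$-transform, and
\[
\delta=\mu(\{0\}),\qquad a=\Big(\int x^{-1}\D\mu(x)\Big)^{-1},\qquad b=\int x\D\mu(x).
\]
Thus $0\le a<b\le\infty$, and $a=0$ if $\delta>0$.

\begin{theorem}[{\cite[Theorem 2]{HM}}]\label{thm:HM}
The image of $\mu^{\boxtimes n}$ under $x\mapsto x^{1/n}$ converges weakly to the probability measure $\nu$ with $\nu(\{0\})=\delta$ and $\nu([0,1/S_\mu(t-1)])=t$ for $\delta<t<1$.
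\end{theorem}

Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\Mt$ be the $*$-algebra of operators affiliated with $\M$. Elements of $\Mt$ are \emph{$*$-free} if they generate free von Neumann algebras. If $X_1,X_2,\dots$ are $*$-free and each $X_k^*X_k$ has distribution $\mu$, then $\mu^{\boxtimes n}$ is the distribution of
\[
B_n=(X_n\cdots X_1)^*(X_n\cdots X_1).
\]
A strong law should say that the operators $B_n^{1/n}$ converge. The usual substitute for almost sure convergence is the following: $A_n\to A$ \emph{almost uniformly} if for each $\varepsilon>0$ there is a projection $p\in\M$ with $\tau(1-p)<\varepsilon$ and $\|(A_n-A)p\|\to0$. This implies convergence in measure, and hence in distribution.

Convergence of the operators is known under additional assumptions. If the $X_k$ have the same $*$-distribution, then $B_n=(T^*)^nT^n$ for an operator $T$ in a crossed product. Hence the theorem of U. Haagerup and H. Schultz \cite[Theorem 8.1]{HS09} gives strong operator convergence when $\mu$ has compact support, and the multiplicative ergodic theorem of L. Bowen, B. Hayes and Y. Lin \cite{BHL} gives $L^2$-convergence of the logarithms when $\ln x\in L^2(\mu)$. These theorems give neither a rate nor almost uniform convergence. For decomposable $T\in\M$, norm convergence was proved by K. Dykema, J. Noles and D. Zanin \cite{DNZ}. Also closely related are the invariant subspaces for $R$-diagonal operators of P. \'Sniady and R. Speicher \cite{SS} and the free Lyapunov exponents of V. Kargin \cite{KarginL}. Our main result is the following.

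\begin{theorem}\label{thm:main}
Let $X_1,X_2,\dots\in\Mt$ be $*$-free, and let each $X_k^*X_k$ have distribution $\mu$. There is a positive operator $\Lambda\in\Mt$ with distribution $\nu$, and with the same kernel as every $B_n$, such that the following statements hold.
\begin{enumerate}[\rm(i)]
\item $B_n^{1/n}\to\Lambda$ almost uniformly. In fact $\|(B_n^{1/n}-\Lambda)1_I(\Lambda)\|\to0$ for every compact set $I\subseteq\{0\}\cup(a,b)$.
\item Let the logarithms be $0$ on the common kernel. Then
\[
\|\ln B_n^{1/n}-\ln\Lambda\|_2<\frac{c_\delta}{n}\quad\text{for all }n\ge1,\qquad
\lim_{n\to\infty}n\,\|\ln B_n^{1/n}-\ln\Lambda\|_2=c_\delta,
\]
where $c_\delta^2=\int_\delta^1\big(\frac{\pi^2}{3}+\ln^2\frac{t}{1-t}\big)\D t$. In particular $c_\delta\le c_0=\pi\sqrt{2/3}$.
\item Suppose that $\mu$ has compact support. Then $\|B_n^{1/n}-\Lambda\|\to0$ if and only if $a=0$ or $0\notin\supp\mu$. If $0\notin\supp\mu$, then
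\[
\|\ln B_n^{1/n}-\ln\Lambda\|=\frac{\ln n}{n}+O\Big(\frac1n\Big).
\]
\end{enumerate}
\end{theorem}

Note that (i) and (ii) need no moment assumption. The difference in (ii) is square integrable even when neither term is integrable. For $\delta=0$, part (ii) also gives a rate in Theorem \ref{thm:HM} which is uniform in $\mu$: on the logarithmic scale the quadratic Wasserstein distance to the limit is at most $\pi\sqrt{2/3}/n$ (see Lemma \ref{lem:coupling}).

Let $\M^\Delta$ be the set of $T\in\Mt$ with $\tau(\ln^+|T|)<\infty$, and let $\mu_T$ be the Brown measure of $T\in\M^\Delta$. For $R$-diagonal $T$, Haagerup and Möller deduced from Theorem \ref{thm:HM} that the distribution of $((T^*)^nT^n)^{1/n}$ tends to the image of $\mu_T$ under $z\mapsto|z|^2$. At the end of \cite[Section 3]{HM} they asked whether this is true for all $T\in\M^\Delta$. It is, and again the operators converge.

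\begin{theorem}\label{thm:general}
For every $T\in\M^\Delta$ the sequence $((T^*)^nT^n)^{1/n}$ converges in measure to a positive operator in $\Mt$, whose distribution is the image of $\mu_T$ under $z\mapsto|z|^2$.
\end{theorem}

The bounded case is \cite[Theorem 8.1]{HS09}. Existence of the limit follows from \cite{BHL} when $\ln|T|\in L^2$, and it was proved by S. Nayak and R. Shekhawat \cite{NS} when $\M$ is of type I.

Section \ref{sec:prelim} contains the lemmas on which the proof of Theorem \ref{thm:main} in Section \ref{sec:main} rests. The starting point of that proof is that the integral identity behind the argument in \cite{HM} is the trace of a martingale, whose limit is a spectral projection of $\Lambda$. In Section \ref{sec:further} we prove Theorem \ref{thm:general} by a determinant estimate, and Section \ref{sec:examples} gives examples.

\section{Preliminaries}\label{sec:prelim}

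We first collect the known results that we need. All algebraic operations are performed in $\Mt$. They are continuous in the measure topology, and the positive cone is closed. For $Y\in\Mt$ the operators $Y^*Y$ and $YY^*$ have the same distribution. We use the basic properties of singular values and Fatou's lemma from \cite{FK}. In particular $\tau(f(A))\le\tau(f(B))$ if $0\le A\le B$ and $f$ is continuous and increasing on $[0,\infty)$. The trace preserving conditional expectation onto a von Neumann subalgebra $\N$ is denoted by $E_\N$.

For $\delta<t<1$ put $\lambda(t)=1/S_\mu(t-1)$. The definition of the $S$-transform \cite{BV} says that
\begin{equation}\label{eq:S}
\int\Big(1+\frac{1-t}{t\lambda(t)}\,x\Big)^{-1}\D\mu(x)=t .
\end{equation}

\begin{lemma}[{\cite[Section 2]{HM}}]\label{lem:lambda}
The function $\lambda$ is an analytic, strictly increasing bijection of $(\delta,1)$ onto $(a,b)$.
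\end{lemma}

\begin{lemma}[\cite{KarginS}]\label{lem:kargin}
If $\mu$ has compact support and variance $\sigma^2$, then
\[
\lim_{n\to\infty}\frac{\max\supp\mu^{\boxtimes n}}{nb^n}=\frac{e\sigma^2}{b^2}.
\]
\end{lemma}

The next lemma is a form of P. Biane's subordination theorem \cite{Biane}, which he also used to produce martingales from resolvents. We give a short proof for the unbounded case by the method of \cite{H97}.

\begin{lemma}\label{lem:sub}
Let $Y$ be affiliated with $\N\subseteq\M$, and let $Z\in\Mt$ be $*$-free from $\N$. Let $v,w>0$ satisfy $\tau((1+vY^*Y)^{-1})=\tau((1+wZ^*Z)^{-1})=t<1$, and put $u=\frac{t}{1-t}vw$. Then
\[
E_\N\big((1+uY^*Z^*ZY)^{-1}\big)=(1+vY^*Y)^{-1}.
\]
\end{lemma}

\begin{proof}
Put $C=Z^*Z$, $R=(1+vYY^*)^{-1}$, $Q=(1+wC)^{-1}$ and $D=\frac{(R-t)(Q-t)}{t(1-t)}$. Then
\[
R(1+uYY^*C)Q=RQ+\frac{t}{1-t}(1-R)(1-Q)=t(1+D).
\]
The positive contractions $R$ and $Q$ have trace $t<1$ and are injective, so they are not projections. Hence $\|R-t\|_2^2$ and $\|Q-t\|_2^2$ are smaller than $t(1-t)$. By freeness $\|D\|_2<1$ and $\|D^k\|_2=\|D\|_2^k$, so $G=\sum_{k\ge0}(-D)^k$ converges in $L^2$ and is the inverse of $1+D$. Freeness also gives $E_\N(D^{k+1})=E_\N((Q-t)D^k)=0$ for $k\ge0$. Therefore $E_\N((1-Q)G)=1-t$. Now
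\[
1-(1+uY^*CY)^{-1}=uY^*C(1+uYY^*C)^{-1}Y=\frac{v}{1-t}\,Y^*(1-Q)GRY .
\]
Multiply from the left by $p=1_{[0,N]}(Y^*Y)$ and apply $E_\N$. Since $pY^*$ and $RY$ belong to $\N$, the right hand side becomes $vpY^*RY=p(1-(1+vY^*Y)^{-1})$. Finally let $N\to\infty$.
\end{proof}

When the two traces differ, there is an operator inequality instead. Its first step, \eqref{eq:FG}, is in the spirit of the description of spectra of free sums in \cite{H97,Lehner}.

\begin{lemma}\label{lem:ineq}
Let $Y,Z\in\Mt$ be $*$-free and let $v,w>0$. Put $t=\tau((1+vY^*Y)^{-1})$ and $s=\tau((1+wZ^*Z)^{-1})$. Then
\[
(t-s)\,Y^*Y\le\frac{1-t}{v}+sw\,Y^*Z^*ZY .
\]
\end{lemma}

\begin{proof}
We first show that if $F,G\in\M$ are free and positive with bounded inverses, then
\begin{equation}\label{eq:FG}
\tau(F^{-1})F+\tau(G^{-1})G\ge1 .
\end{equation}
The space $\mathcal H=L^2(W^*(F,G))$ is spanned by $1$ and the alternating words in centred elements of $W^*(F)$ and $W^*(G)$. Let $\mathcal H_F$ be the closed span of $1$ and the words which begin with a letter from $W^*(G)$, and define $\mathcal H_G$ symmetrically. By freeness $\mathcal H\cong L^2(W^*(F))\otimes\mathcal H_F$, with $F$ acting on the first factor. For $\eta\in L^2(W^*(F))$ the Cauchy--Schwarz inequality gives $|\langle\eta,1\rangle|^2\le\tau(F^{-1})\langle F\eta,\eta\rangle$. Hence $\tau(F^{-1})F$ dominates the projection onto $\mathcal H_F$, and likewise $\tau(G^{-1})G$ dominates the projection onto $\mathcal H_G$. The sum of these two projections is $1$ plus the projection onto $\mathbb C1$. This proves \eqref{eq:FG}.

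Now take $F=1+(\varepsilon+vYY^*)^{-1}$ and $G=1+w\min(Z^*Z,1/\varepsilon)$. Multiplying \eqref{eq:FG} by $Y^*$ and $Y$ we obtain
\[
Y^*Y\le\tau(F^{-1})\big(Y^*Y+v^{-1}\big)+\tau(G^{-1})\big(Y^*Y+wY^*Z^*ZY\big).
\]
As $\varepsilon\to0$ we have $\tau(F^{-1})\to1-t$ and $\tau(G^{-1})\to s$, and the lemma follows.
\end{proof}

The last two lemmas turn information on spectral projections into estimates in $L^2$ and in norm.

\begin{lemma}\label{lem:coupling}
For self-adjoint $H,K\in\Mt$ there is a unique probability measure $\rho$ on $\mathbb R^2$ with $\rho(I\times J)=\tau(1_I(H)1_J(K))$ for all Borel sets $I,J$. For real Borel functions $f,g$ we have, in $[0,\infty]$,
\[
\|f(H)-g(K)\|_2^2=\int(f(x)-g(y))^2\D\rho(x,y).
\]
\end{lemma}

\begin{proof}
The spectral projections of $H$ acting on $L^2(\M)$ from the left commute with those of $K$ acting from the right, and $\rho$ is their joint spectral measure in the vector $1$. Put $D=f(H)-g(K)$, $p_N=1_{[-N,N]}(f(H))$ and $q_N=1_{[-N,N]}(g(K))$. By the spectral theorem, $\|p_NDq_N\|_2^2$ is the above integral taken over the set where $|f(x)|,|g(y)|\le N$. Moreover $\|p_NDq_N\|_2\le\|D\|_2$ and $p_NDq_N\to D$ in measure. So $\|p_NDq_N\|_2\to\|D\|_2$ by Fatou's lemma.
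\end{proof}

\begin{lemma}\label{lem:interp}
Let $A,B\in\M$ be positive with bounded inverses. If $\|B^{1/2}1_{[0,r]}(A)\|^2\le\kappa r$ for all $r>0$, then $\ln B\le\ln A+\ln\kappa+12$.
\end{lemma}

\begin{proof}
Replacing $A$ by $\kappa A$ we may assume $\kappa=1$. For $j\in\mathbb Z$ let $p_j$ and $q_j$ be the spectral projections of $A$ and $B$ for the interval $(e^{j-1},e^j]$. Then
\[
\|q_{j+d}p_j\|\le\|q_{j+d}B^{-1/2}\|\,\|B^{1/2}p_j\|\le e^{(1-d)/2},
\]
and so
\[
\|B^{1/4}q_{j+d}p_jA^{-1/4}\|\le e^{(d+1)/4}\min\big(1,e^{(1-d)/2}\big)\le e^{(3-|d|)/4}.
\]
For fixed $d$ these operators have orthogonal left supports and orthogonal right supports, so their sum over $j$ satisfies the same bound. Summing over $d\in\mathbb Z$ gives $\|B^{1/4}A^{-1/4}\|\le18$, that is, $B^{1/2}\le18^2A^{1/2}$. The logarithm is operator monotone and $4\ln18<12$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

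Put $Y_n=X_n\cdots X_1$, so that $B_n=Y_n^*Y_n$, and let $E_n$ be the conditional expectation onto $W^*(X_1,\dots,X_n)$. For $\delta<t<1$ put
\[
u_n(t)=\frac{1-t}{t\lambda(t)^n},\qquad M_n(t)=(1+u_n(t)B_n)^{-1}.
\]
By Lemma \ref{lem:lambda}, $u_n$ is a decreasing bijection of $(\delta,1)$ onto $(0,\infty)$. For $m>n$ we have $u_m(t)=\frac{t}{1-t}u_n(t)u_{m-n}(t)$. Hence \eqref{eq:S}, Lemma \ref{lem:sub} and induction give $\tau(M_n(t))=t$, which is the identity used in \cite[Section 3]{HM}. It holds equally for any other product of $n$ consecutive $X_k$.

\begin{lemma}\label{lem:mart}
For $\delta<t<1$ the sequence $M_n(t)$ converges in $L^2$ to a projection $P_t$ with $E_n(P_t)=M_n(t)$. All $B_n$ have the same kernel projection $P_\delta$. The family $(P_t)_{\delta\le t<1}$ is increasing and $\tau(P_t)=t$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:sub} with $Y=Y_n$ and $Z=X_m\cdots X_{n+1}$ gives $E_n(M_m(t))=M_n(t)$ for $m>n$. Thus $(M_n(t))_n$ is a martingale of positive contractions. It converges in $L^2$ to a positive contraction $P_t$ with $E_n(P_t)=M_n(t)$ and $\tau(P_t)=t$.

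Let $\delta<s<t<1$ and $\theta_n=u_n(t)/u_n(s)$. Then $\theta_n<1$ and $\theta_n\to0$, and
\[
M_n(t)-M_n(s)=(1-\theta_n)(1-M_n(s))M_n(t)\ge(1-\theta_n)(1-M_n(s))M_n(s)\ge0 .
\]
In the limit we get $P_s\le P_t$ and $\tau(P_s-P_s^2)\le t-s$. Letting $t$ decrease to $s$ shows that $P_s$ is a projection.

As $t\to\delta$, the operator $M_n(t)$ decreases to the kernel projection of $B_n$, which therefore has trace $\delta$. The kernel projections increase with $n$, so they are all equal. Finally $P_\delta\le M_n(t)$ for all $n$, whence $P_\delta\le P_t$.
\end{proof}

Let $U\in\M$ be the operator with $\delta\le U\le1$ and $1_{[\delta,t]}(U)=P_t$ for $\delta\le t<1$. Its only possible eigenvalue is $\delta$. We set $\lambda(\delta)=a$ and define
\[
\Lambda=\lambda(U).
\]
Then $\Lambda$ has kernel projection $P_\delta$ and $1_{[0,\lambda(t)]}(\Lambda)=P_t$, so its distribution is $\nu$. The next lemma compares $B_n$ with $\Lambda^n$.

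\begin{lemma}\label{lem:growth}
For $\delta<s<t<1$ and $n\ge1$ we have
\[
P_sB_nP_s\le\frac{\lambda(t)^n}{t-s}\qquad\text{and}\qquad B_n\ge(t-s)\lambda(s)^n(1-P_t).
\]
\end{lemma}

\begin{proof}
Let $m>n$ and $Z=X_m\cdots X_{n+1}$. Lemma \ref{lem:ineq} for the pair $(Y_n,Z)$, with $v=u_n(t)$ and $w=u_{m-n}(s)=\lambda(s)^nu_m(s)$, gives
\[
(t-s)B_n\le t\lambda(t)^n+s\lambda(s)^nu_m(s)B_m\le\lambda(t)^nM_m(s)^{-1}.
\]
Hence $(t-s)M_m(s)B_nM_m(s)\le\lambda(t)^n$. The first inequality follows by taking the limit in measure as $m\to\infty$.

Next put $u=u_m(t)$, and apply Lemma \ref{lem:ineq} to the pair $(Z^*,Y_n^*)$ with $v=u_{m-n}(t)=\lambda(t)^nu$ and $w=u_n(s)$. Since $ZY_n=Y_m$, we get
\[
(t-s)ZZ^*\le\frac{1-t}{u\lambda(t)^n}+\frac{1-s}{\lambda(s)^n}Y_mY_m^*\le\frac{1+uY_mY_m^*}{u\lambda(s)^n}.
\]
Thus $W=(1+uY_mY_m^*)^{-1/2}Z$ is bounded with $u\|W\|^2\le(t-s)^{-1}\lambda(s)^{-n}$. Therefore
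\[
1-M_m(t)=uY_m^*(1+uY_mY_m^*)^{-1}Y_m=uY_n^*W^*WY_n\le\frac{B_n}{(t-s)\lambda(s)^n},
\]
and $m\to\infty$ gives the second inequality.
\end{proof}

We can now prove the three parts of the theorem in turn.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Put $A_n=B_n^{1/n}$ and $Q_r=1_{(-\infty,r]}(\Lambda)$. For $r\in\mathbb R$ consider the statements
\begin{align}
\|(1+A_n)1_{(r',\infty)}(A_n)Q_r\|&\to0\quad\text{for all }r'>r,\label{eq:up}\\
\|1_{(-\infty,r']}(A_n)(1-Q_r)\|&\to0\quad\text{for all }r'<r.\label{eq:down}
\end{align}

We claim that \eqref{eq:up} holds for $r<b$. If $r<a$, then $Q_r=0$. Otherwise choose $s,t$ with $r<\lambda(s)<\lambda(t)<r'$. Then $Q_r\le P_s$, and for $n\ge2$ Lemma \ref{lem:growth} bounds the norm in \eqref{eq:up} by
\[
\sup_{x>r'}\frac{1+x}{x^{n/2}}\;\|B_n^{1/2}P_s\|\le\frac{1+r'}{\sqrt{t-s}}\Big(\frac{\lambda(t)}{r'}\Big)^{n/2}\to0 .
\]

We claim next that \eqref{eq:down} holds for $r>a$ and for $r\le0$. The norm is zero if $r'<0$ or $r\ge b$. Otherwise choose $s,t$ with $r'<\lambda(s)<\lambda(t)<r$. For $q=1_{[0,r']}(A_n)$, Lemma \ref{lem:growth} gives
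\[
q(1-Q_r)q\le q(1-P_t)q\le\frac{1}{t-s}\Big(\frac{r'}{\lambda(s)}\Big)^n\to0 .
\]

Suppose now that \eqref{eq:up} and \eqref{eq:down} hold for all $r$ in an interval $[r_-,r_+]$. We show that
\begin{equation}\label{eq:local}
\|(A_n-\Lambda)(Q_{r_+}-Q_{r_-})\|\to0 .
\end{equation}
Fix $N$ and put $h=(r_+-r_-)/N$, $r_j=r_-+jh$, $p_j=Q_{r_j}-Q_{r_{j-1}}$ and $q_{n,j}=1_{(r_{j-2},r_{j+1}]}(A_n)$. The operator in \eqref{eq:local} equals
\[
\sum_{j=1}^N(A_n-r_j)(1-q_{n,j})p_j+\sum_{j=1}^N(A_n-r_j)q_{n,j}p_j+\sum_{j=1}^N(r_j-\Lambda)p_j .
\]
The first sum tends to $0$ in norm, by \eqref{eq:up} at $r_j$ and \eqref{eq:down} at $r_{j-1}$. Each term of the second sum has norm at most $2h$, and terms whose indices are congruent modulo $3$ have orthogonal left supports and orthogonal right supports. So the second sum has norm at most $6h$. The third has norm at most $h$. As $N$ is arbitrary, \eqref{eq:local} follows.

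If $a>0$, then $\Lambda$ is injective and we may take any $a<r_-<r_+<b$. If $a=0$, we may take $r_-=-1$ and any $r_+\in(0,b)$. In both cases we obtain $\|(A_n-\Lambda)1_I(\Lambda)\|\to0$ for every compact $I\subseteq\{0\}\cup(a,b)$. Since $\nu(I)$ can be arbitrarily close to $1$, the convergence is almost uniform.
\end{proof}

For the second part we compute the joint distribution of $B_n$ and $U$. The calculation refines that of $\int\ln^2x\D\mu(x)$ in \cite[Section 4]{HM}.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Put $\ell(t)=\ln\frac{t}{1-t}$ and $g_n=-\ln u_n=\ell+n\ln\lambda$. This is an increasing bijection of $(\delta,1)$ onto $\mathbb R$. Take independent classical random variables $\xi_n,L,L'$ such that $e^{\xi_n}$ has the law $\mu^{\boxtimes n}$ conditioned on $(0,\infty)$, and $L,L'$ have the logistic distribution function $(1+e^{-x})^{-1}$. Then $\mathbb E(L)=0$ and $\mathbb E(L^2)=\int_0^1\ell(t)^2\D t=\pi^2/3$. Define
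\[
V_n=g_n^{-1}(\xi_n+L),\qquad V_n'=g_n^{-1}(\xi_n+L').
\]
For a Borel set $I\subseteq(0,\infty)$ and $\delta<t<1$, Lemma \ref{lem:mart} gives
\begin{align*}
\tau(1_I(B_n)P_t)=\tau(1_I(B_n)M_n(t))
&=(1-\delta)\,\mathbb E\Big(\frac{1_I(e^{\xi_n})}{1+e^{\xi_n-g_n(t)}}\Big)\\
&=(1-\delta)\,\mathbb P(e^{\xi_n}\in I,\ V_n\le t).
\end{align*}
For $I=(0,\infty)$ the left hand side is $t-\delta$, so $V_n$ is uniformly distributed on $(\delta,1)$. Moreover the measure $\rho$ of Lemma \ref{lem:coupling} for the pair $(B_n,U)$ is $1-\delta$ times the law of $(e^{\xi_n},V_n)$, plus an atom of mass $\delta$ which comes from the common kernel. Since $\xi_n-n\ln\lambda(V_n)=\ell(V_n)-L$, that lemma gives
\begin{equation}\label{eq:exact}
\|\ln B_n-n\ln\Lambda\|_2^2=(1-\delta)\,\mathbb E\big((\ell(V_n)-L)^2\big)=c_\delta^2-2(1-\delta)\,\mathbb E(\ell(V_n)L).
\end{equation}
As $V_n'$ is independent of $L$ and $V_n$ is independent of $L'$,
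\begin{equation}\label{eq:cov}
2\,\mathbb E(\ell(V_n)L)=\mathbb E\big((\ell(V_n)-\ell(V_n'))(L-L')\big).
\end{equation}
This is strictly positive, because $\ell\circ g_n^{-1}$ is strictly increasing. Hence the inequality in (ii) holds.

It remains to see that \eqref{eq:cov} tends to $0$. Both $\ell$ and $\ln\lambda$ are increasing, so
\[
n\,|\ln\lambda(V_n)-\ln\lambda(V_n')|\le|g_n(V_n)-g_n(V_n')|=|L-L'| .
\]
The inverse function of $\ln\lambda$ is bounded, monotone and continuous, hence uniformly continuous. Thus $V_n-V_n'\to0$ in probability, and $f(V_n)-f(V_n')\to0$ in $L^2$ for every $f\in C([\delta,1])$. Since $V_n$ and $V_n'$ are uniformly distributed, this extends by density to all $f\in L^2(\delta,1)$. Taking $f=\ell$ and using the Cauchy--Schwarz inequality in \eqref{eq:cov} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
By Lemma \ref{lem:kargin} we have $\|A_n\|\to b$, so \eqref{eq:up} now holds for all real $r$. If $a=0$, we have already proved \eqref{eq:down} for all real $r$. If $0\notin\supp\mu$, let $\check\mu$ be the image of $\mu$ under $x\mapsto1/x$. It has mean $1/a$, and $B_n^{-1}$ has distribution $\check\mu^{\boxtimes n}$. Hence $\|A_n^{-1}\|\to1/a$ by Lemma \ref{lem:kargin}, and again \eqref{eq:down} holds for all real $r$. In both cases \eqref{eq:local} with $r_-=-1$ and $r_+=b$ gives $\|A_n-\Lambda\|\to0$.

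Conversely, if $0\in\supp\mu$, then $X_1$ is not bounded below, and neither is $Y_n$. So $0$ lies in the spectrum of $A_n$. Since $\Lambda\ge a$, we get $\|A_n-\Lambda\|\ge a$, and norm convergence forces $a=0$.

For the rate, assume $0\notin\supp\mu$. Both $S_\mu$ and $S_{\check\mu}$ are analytic and non-zero near $0$, and \eqref{eq:S} gives $\lambda(t)=S_{\check\mu}(-t)$. So $\ln\lambda$ extends to a Lipschitz function on $[0,1]$. Hence $\lambda(t)^n/\lambda(s)^n$ is bounded, uniformly in $n$, for $|t-s|\le1/n$. Put $P_1=1$. We claim that for some constant $C$, all $n$ and all $t\in[0,1]$,
\[
\|B_n^{1/2}P_t\|^2\le Cn\lambda(t)^n,\qquad\|B_n^{-1/2}(1-P_t)\|^2\le Cn\lambda(t)^{-n}.
\]
The first bound is trivial for $t=0$. For $0<t<1-1/n$ it follows from Lemma \ref{lem:growth} applied to $t$ and $t+1/n$, and for $t\ge1-1/n$ it follows from $\|B_n\|=O(nb^n)$. The second bound is trivial for $t=1$. For $1/n<t<1$ it follows from Lemma \ref{lem:growth} applied to $t-1/n$ and $t$, and for $t\le1/n$ it follows from $\|B_n^{-1}\|=O(na^{-n})$.

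Thus Lemma \ref{lem:interp} applies with $\kappa=Cn$ to both pairs $(\Lambda^n,B_n)$ and $(\Lambda^{-n},B_n^{-1})$. Together with $\Lambda\le b$ this gives
\[
\ln\|B_n\|-n\ln b\le\|\ln B_n-n\ln\Lambda\|\le\ln n+\ln C+12 .
\]
The left hand side is $\ln n+O(1)$ by Lemma \ref{lem:kargin}.
\end{proof}

\begin{remark}
Identical distribution is not essential for almost uniform convergence. Let the $X_k$ be $*$-free and injective, let $\mu_k$ be the distribution of $X_k^*X_k$, and put $\lambda_n(t)=\prod_{k\le n}S_{\mu_k}(t-1)^{-1}$. Suppose that $\lambda_n^{1/n}$ converges pointwise to a continuous, strictly increasing function $\lambda\colon(0,1)\to(0,\infty)$, and let $(a,b)$ be its range. Replace $\lambda(t)^n$ by $\lambda_n(t)$ and $u_{m-n}(t)$ by $\lambda_n(t)u_m(t)$. The proofs of Lemmas \ref{lem:mart} and \ref{lem:growth} and of part (i) then use only that $\lambda_n$ is non-decreasing and that $\lambda_n^{1/n}\to\lambda$. Hence $B_n^{1/n}\to\lambda(U)$ almost uniformly, with $U$ uniformly distributed on $[0,1]$.
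\end{remark}

As in Oseledets' theorem, the limit operator also governs the growth of individual vectors.

\begin{corollary}
For $0\ne\eta\in L^2(\M)$ put $r(\eta)=\inf\{r\ge0:1_{[0,r]}(\Lambda)\eta=\eta\}$. If $r(\eta)<b$, or if $\mu$ has compact support, then $\eta$ lies in the domain of every $Y_n$ and $\|Y_n\eta\|^{2/n}\to r(\eta)$.
\end{corollary}

\begin{proof}
If $r(\eta)<\lambda(s)<\lambda(t)$, then $\eta=P_s\eta$. By Lemma \ref{lem:growth} the closed operator $Y_nP_s$ is bounded, and $\limsup\|Y_n\eta\|^{2/n}\le\lambda(t)$. If $r(\eta)=b$, the upper bound follows from Lemma \ref{lem:kargin} instead. If $\lambda(s)<\lambda(t)<r(\eta)$, then $(1-P_t)\eta\ne0$, and Lemma \ref{lem:growth} gives $\liminf\|Y_n\eta\|^{2/n}\ge\lambda(s)$. This proves the lower bound unless $r(\eta)=a$. In that case $\nu$ has an atom at $a$, so $a=0$ and the lower bound is trivial.
\end{proof}

\begin{corollary}\label{cor:R}
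Let $T\in\Mt$ be $R$-diagonal, and let $T^*T$ have distribution $\mu$. Then all conclusions of Theorem \ref{thm:main} hold for $B_n=(T^*)^nT^n$.
\end{corollary}

\begin{proof}
We may assume $T=WH$, where $W$ is a Haar unitary which is $*$-free from $H\ge0$. The operators $X_k=W^{1-k}HW^{k-1}$ are free, and $T^n=W^nX_n\cdots X_1$.
\end{proof}

\section{Further results without freeness}\label{sec:further}

In this section we prove Theorem \ref{thm:general}. By \cite[Section 2]{HS07}, $\M^\Delta$ is a $*$-algebra on which the Fuglede--Kadison determinant $\Delta(T)=\exp\tau(\ln|T|)$ is multiplicative. Here $\ln0=-\infty$ as usual. The Brown measure is the unique probability measure with $\int\ln^+|z|\D\mu_T(z)<\infty$ and $\ln\Delta(T-\zeta)=\int\ln|z-\zeta|\D\mu_T(z)$ for all $\zeta\in\mathbb C$. Writing $\mathrm d\zeta$ for the normalised Haar measure on the unit circle $\mathbb T$, we get from Jensen's formula
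\begin{equation}\label{eq:jensen}
m(T):=\int_{\mathbb C}\ln^+|z|\D\mu_T(z)=\int_{\mathbb T}\ln\Delta(1-\zeta T)\D\zeta .
\end{equation}

The main step is to bound $\tau(\ln^+|T^n|)$ from above. We compare a bidiagonal matrix with its periodic version, an idea familiar from Szeg\H{o}'s limit theorem and the Thouless formula.

\begin{lemma}\label{lem:det}
For $T\in\M^\Delta$, $n\ge2$ and $\varepsilon>0$,
\[
\tau\big(\ln(1+\varepsilon|T^{n-1}|^2)\big)\le n\int_{\mathbb T}\tau\big(\ln(\varepsilon+|1-\zeta T|^2)\big)\D\zeta+\ln(1+1/\varepsilon).
\]
\end{lemma}

\begin{proof}
We work in $M_n(\mathbb C)\otimes\M$, with matrix units $e_{jk}$ and the non-normalised trace $\tau_n=\mathrm{Tr}\otimes\tau$. Put
\[
J=1-\sum_{k=1}^{n-1}e_{k+1,k}\otimes T,\qquad K=J-e_{1n}\otimes T,\qquad p=e_{11}\otimes1 .
\]
The matrix $J$ is the product of the matrices $1-e_{k+1,k}\otimes T$, $k=1,\dots,n-1$. Each factor is conjugate to its inverse by a diagonal matrix of signs, so $J$ has determinant $1$. Moreover $\varepsilon+J^*J=J^*(1+\varepsilon|J^{-1}|^2)J$, and the $(n,1)$ entry of $J^{-1}$ is $T^{n-1}$. Multiplication by projections does not increase singular values, so
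\begin{equation}\label{eq:det1}
\tau\big(\ln(1+\varepsilon|T^{n-1}|^2)\big)\le\tau_n\big(\ln(1+\varepsilon|J^{-1}|^2)\big)=\tau_n\big(\ln(\varepsilon+J^*J)\big).
\end{equation}
Since $pJ=p$ and $(1-p)J=(1-p)K$, we have $J^*J\le K^*K+p$. Put $A=\varepsilon+K^*K$. The operator $A^{-1/2}pA^{-1/2}$ has norm at most $1/\varepsilon$, and its support has trace $1$. Hence
\begin{equation}\label{eq:det2}
\begin{split}
\tau_n\big(\ln(\varepsilon+J^*J)\big)&\le\tau_n(\ln A)+\tau_n\big(\ln(1+A^{-1/2}pA^{-1/2})\big)\\
&\le\tau_n(\ln A)+\ln(1+1/\varepsilon).
\end{split}
\end{equation}
Finally $K=1-W\otimes T$ for a cyclic permutation matrix $W$. Diagonalising $W$ gives
\[
\tau_n(\ln A)=\sum_{\omega^n=1}\tau\big(\ln(\varepsilon+|1-\omega T|^2)\big).
\]
Combine this with \eqref{eq:det1} and \eqref{eq:det2}, replace $T$ by $\zeta T$, and integrate over $\zeta\in\mathbb T$. The integrand is lower semicontinuous by Fatou's lemma, and it is bounded because $|1-\zeta T|^2\le2+2|T|^2$.
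\end{proof}

This already answers the question from \cite{HM}.

\begin{proposition}\label{prop:weak}
For $T\in\M^\Delta$ we have $\frac1n\tau(\ln^+|T^n|)\to m(T)$, and the distribution of $|T^n|^{1/n}$ converges weakly to the image of $\mu_T$ under $z\mapsto|z|$.
\end{proposition}

\begin{proof}
Since $1-\zeta^nT^n=\prod_{\omega^n=1}(1-\omega\zeta T)$, formula \eqref{eq:jensen} gives
\[
n\,m(T)=\int_{\mathbb T}\ln\Delta(1-\zeta^nT^n)\D\zeta\le\tfrac12\tau\big(\ln(2+2|T^n|^2)\big)\le\tau(\ln^+|T^n|)+\ln2 .
\]
On the other hand $\ln(1+\varepsilon x^2)\ge2\ln^+x+\ln\varepsilon$ for $0<\varepsilon\le1$, so by Lemma \ref{lem:det}
\[
\limsup_{n\to\infty}\frac1n\tau(\ln^+|T^n|)\le\frac12\int_{\mathbb T}\tau\big(\ln(\varepsilon+|1-\zeta T|^2)\big)\D\zeta .
\]
As $\varepsilon\to0$ the right hand side decreases to $m(T)$ by monotone convergence. This proves the first statement.

Put $F(r)=\mu_T(\{|z|\le r\})$ and $F_n(r)=\tau(1_{[0,r]}(|T^n|^{1/n}))$. The first statement, applied to $e^{-x}T$ for $x\in\mathbb R$, says that
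\[
\tau\big(\ln^+(e^{-x}|T^n|^{1/n})\big)\to\int\ln^+(e^{-x}|z|)\D\mu_T(z).
\]
Both sides are finite convex functions of $x$, with right derivatives $F_n(e^x)-1$ and $F(e^x)-1$. When convex functions converge pointwise, their right derivatives converge wherever the limit is differentiable. Hence $F_n(r)\to F(r)$ at every continuity point $r>0$ of $F$.
\end{proof}

To pass from distributions to operators we use invariant projections, which K. Dykema, F. Sukochev and D. Zanin constructed in a larger algebra.

\begin{lemma}[{\cite[Theorem 1.1]{DSZ}}]\label{lem:DSZ}
There is a von Neumann algebra $\M_1\supseteq\M$, with a faithful normal tracial state extending $\tau$, which has the following property. For $T\in\M^\Delta$ and a Borel set $\mathcal B\subseteq\mathbb C$ with $0<\mu_T(\mathcal B)<1$ there is a projection $p\in\M_1$ such that $Tp=pTp$, $\tau(p)=\mu_T(\mathcal B)$, and the Brown measure of $Tp$ relative to $p\M_1p$ is concentrated on $\mathcal B$.
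\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $C_n=|T^n|^{1/n}$ and $e_n(r)=1_{[0,r]}(C_n)$, and let $r>0$ be a continuity point of $F$. We claim that $e_n(r)$ converges in $L^2$. If $F(r)$ is $0$ or $1$, this is immediate from Proposition \ref{prop:weak}. Otherwise let $p$ be the projection of Lemma \ref{lem:DSZ} for the disc $\{|z|\le r\}$, and note that $(Tp)^n=T^np$.

Let $r<r'<r''$, where $F$ is continuous at $r''$. Let $q_n\le p$ be the spectral projection of $|T^np|^{1/n}$ for $[0,r']$, computed in $p\M_1p$. Proposition \ref{prop:weak} applied to $Tp$ gives $\tau(p-q_n)\to0$. Since $\|T^nq_n\|\le(r')^n$, we also have $\|(1-e_n(r''))q_n\|\le(r'/r'')^n\to0$. Thus $\tau(e_n(r'')p)\to\tau(p)=F(r)$, and therefore
\[
\liminf_{n\to\infty}\tau(e_n(r)p)\ge F(r)-\big(F(r'')-F(r)\big).
\]
Letting $r''$ decrease to $r$, we obtain
\[
\|e_n(r)-p\|_2^2=F_n(r)+F(r)-2\tau(e_n(r)p)\to0,
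\]
which proves the claim.

By dominated convergence the operators
\[
R_n=(1+C_n)^{-1}=\int_0^\infty\frac{e_n(r)}{(1+r)^2}\D r
\]
form a Cauchy sequence in $L^2(\M)$. Its limit is a positive contraction $R\in\M$. By Proposition \ref{prop:weak} the distribution of $R$ is the image of $\mu_T$ under $z\mapsto(1+|z|)^{-1}$, so $R$ is injective. Put $C=R^{-1}-1\in\Mt$. Then
\[
C_n-C=(1+C_n)(R-R_n)(1+C).
\]
The distributions of the $C_n$ are tight, so the first factor is bounded in measure. Hence $C_n\to C$ in measure. Consequently $C_n^2\to C^2$ in measure, and $C^2$ has the stated distribution.
\end{proof}

The following special case is the conjecture in \cite[Section 2.4]{DSZ}.

\begin{corollary}
An operator $T\in\M^\Delta$ has Brown measure concentrated at $0$ if and only if $|T^n|^{1/n}\to0$ in measure.
\end{corollary}

Under a logarithmic moment condition, freeness in the law of large numbers can therefore be weakened to stationarity.

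\begin{corollary}\label{cor:stat}
Let $\gamma$ be a trace preserving automorphism of $\M$, let $X\in\M^\Delta$, and put $X_k=\gamma^{k-1}(X)$. Then $|X_n\cdots X_1|^{2/n}$ converges in measure.
\end{corollary}

\begin{proof}
Let $W\in\M\rtimes_\gamma\mathbb Z$ be a unitary with $W^*xW=\gamma(x)$ for $x\in\M$. Then $(WX)^n=W^nX_n\cdots X_1$, and Theorem \ref{thm:general} applies to $WX$.
\end{proof}

\section{Examples}\label{sec:examples}

We first consider the measures $\mu_{\alpha,\beta}$ of \cite[Section 5]{HM}, whose $S$-transform is $(-z)^\beta(1+z)^{-\alpha}$. For $(\alpha,\beta)\ne(0,0)$ the limit operator is $\Lambda=U^\alpha(1-U)^{-\beta}$. On the diagonal the error can be computed exactly.

\begin{proposition}
If $\mu=\mu_{\alpha,\alpha}$ with $\alpha>0$, then for all $n\ge1$
\[
\|\ln B_n^{1/n}-\ln\Lambda\|_2=\frac{\pi}{n}\sqrt{\frac23\cdot\frac{n\alpha}{1+n\alpha}} .
\]
\end{proposition}

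\begin{proof}
Here $\ln\lambda=\alpha\ell$, so $\ell(V_n)=(\xi_n+L)/(1+n\alpha)$. In particular $\xi_n$ is square integrable, and $\mathbb E(\ell(V_n)L)=\pi^2/(3(1+n\alpha))$. Insert this in \eqref{eq:exact}.
\end{proof}

For $\alpha>0$ the measure $\mu_{\alpha,0}$ has compact support and $a=0$, so $B_n^{1/n}\to U^\alpha$ in norm. With $\alpha=1$, Corollary \ref{cor:R} recovers the norm convergence for powers of a circular operator, which also follows from \cite{DH} and \cite{DNZ}. Likewise, if $p_1,p_2,\dots$ are free projections of trace $1-\delta\in(0,1)$, then $\lambda(t)=1-\delta/t$, and $(p_1\cdots p_{n-1}p_np_{n-1}\cdots p_1)^{1/n}$ converges in norm to $1-\delta U^{-1}$. On the other hand, the measure with density $2x$ on $[0,1]$ has $a=\frac12$. In this case $B_n^{1/n}\to\Lambda$ almost uniformly, but $\|B_n^{1/n}-\Lambda\|\ge\frac12$ for all $n$.

Finally, let $\ln x$ have the standard Cauchy distribution under $\mu$. For classical independent random variables with this law, the logarithms of the geometric means are again standard Cauchy variables. By the zero-one law they do not converge in probability, so the moment condition in Corollary \ref{cor:stat} cannot be omitted. For free variables with the same law, $B_n^{1/n}$ converges almost uniformly, and $\|\ln B_n^{1/n}-\ln\Lambda\|_2<\pi\sqrt{2/3}/n$.

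\begin{thebibliography}{99}

\bibitem{BV} H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support, \emph{Indiana Univ. Math. J.} 42 (1993), 733--773.

\bibitem{Biane} P. Biane, Processes with free increments, \emph{Math. Z.} 227 (1998), 143--174.

\bibitem{BHL} L. Bowen, B. Hayes and Y. Lin, A multiplicative ergodic theorem for von Neumann algebra valued cocycles, \emph{Comm. Math. Phys.} 384 (2021); arXiv:2006.13293.

\bibitem{DH} K. Dykema and U. Haagerup, DT-operators and decomposability of Voiculescu's circular operator, \emph{Amer. J. Math.} 126 (2004), 121--189.

\bibitem{DNZ} K. Dykema, J. Noles and D. Zanin, Decomposability and norm convergence properties in finite von Neumann algebras, arXiv:1709.06034.

\bibitem{DSZ} K. Dykema, F. Sukochev and D. Zanin, An upper triangular decomposition theorem for some unbounded operators affiliated to II$_1$-factors, \emph{Israel J. Math.} 222 (2017); arXiv:1509.03358.

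\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} 123 (1986), 269--300.

\bibitem{H97} U. Haagerup, On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables, in: \emph{Free Probability Theory}, Fields Inst. Commun. 12 (1997), 127--148.

\bibitem{HM} U. Haagerup and S. Möller, The law of large numbers for the free multiplicative convolution, in: \emph{Operator Algebra and Dynamics}, Springer, 2013; arXiv:1211.4457.

\bibitem{HS07} U. Haagerup and H. Schultz, Brown measures of unbounded operators affiliated with a finite von Neumann algebra, \emph{Math. Scand.} 100 (2007), 209--263.

\bibitem{HS09} U. Haagerup and H. Schultz, Invariant subspaces for operators in a general II$_1$-factor, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 109 (2009), 19--111.

\bibitem{KarginL} V. Kargin, Lyapunov exponents of free operators, \emph{J. Funct. Anal.} 255 (2008); arXiv:0712.1378.

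\bibitem{KarginS} V. Kargin, On asymptotic growth of the support of free multiplicative convolutions, \emph{Electron. Commun. Probab.} 13 (2008), 415--421.

\bibitem{Lehner} F. Lehner, On the computation of spectra in free probability, \emph{J. Funct. Anal.} 183 (2001), 451--471.

\bibitem{NS} S. Nayak and R. Shekhawat, On the Jordan--Chevalley--Dunford decomposition of operators in type I Murray--von Neumann algebras, arXiv:2506.17227.

\bibitem{SS} P. \'Sniady and R. Speicher, Continuous family of invariant subspaces for $R$-diagonal operators, \emph{Invent. Math.} 146 (2001), 329--363.

\bibitem{Tucci} G. H. Tucci, Limits laws for geometric means of free random variables, \emph{Indiana Univ. Math. J.} 59 (2010); arXiv:0802.4226.

\end{thebibliography}

\end{document}
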